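\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\End}{\on{End}}
\newcommand{\Cone}{\on{Cone}}
\newcommand{\add}{\on{add}}
\newcommand{\rad}{\on{rad}}
\newcommand{\md}{\on{mod}}
\newcommand{\gl}{\on{gl.dim}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Higher almost split sequences over arbitrary tensor products}
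\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasquali described the higher almost split sequences over a tensor product of homogeneous higher representation finite algebras as mapping cones of tensor products of chain maps. We show that this description holds for arbitrary finite-dimensional algebras over a perfect field, and that it has a converse. In a rigid subcategory generated by tensor products, every such cone is almost split, and every almost split sequence with the same end terms and length is such a cone. We also determine exactly when a tensor product of algebras of global dimensions at most $n$ and $m$ is $(n+m)$-complete. In particular, completeness is preserved by tensor products without any acyclicity assumption.
\end{abstract}

\maketitle

\section{Introduction and conventions}

Higher Auslander--Reiten theory \cite{Iya07,Iya11} studies subcategories of a module category in which the almost split sequences have $n$ middle terms. A subcategory $\cC\subseteq\md\Lambda$ is \emph{$n$-rigid} if $\Ext^p_\Lambda(\cC,\cC)=0$ for $0<p<n$. The main examples are the $n$-cluster tilting subcategories, and $\md\Lambda$ itself for $n=1$. We write $S(W,V)=\Hom(W,V)/\rad(W,V)$.

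\begin{defin}
An exact sequence
\[
\xi=(0\to X'\to\xi_n\to\cdots\to\xi_1\to X\to0)
\]
with terms in $\cC$, radical maps and $X\neq0$ is an \emph{$n$-almost split sequence in $\cC$ from $X'$ to $X$} if the natural maps
\[
\Hom(W,\xi)\to S(W,X),\qquad \Hom(\xi,W)\to S(X',W)[-n-1]
\]
are quasi-isomorphisms for all $W\in\cC$. A \emph{splitting} of $\xi$ is a chain map $\varphi\colon\xi^0\to\xi^1$ of complexes concentrated in degrees $0,\dots,n$ such that $\Cone(\varphi)\cong\xi$ as complexes.
\end{defin}

We allow decomposable end terms, because a tensor product of indecomposables may decompose if the field is not algebraically closed.

Herschend and Iyama \cite{HI11} proved that if $A$ is $n$-representation finite, $B$ is $m$-representation finite, and both are $l$-homogeneous, then $A\otimes B$ is $(n+m)$-representation finite. Under these hypotheses Pasquali \cite{Pas17} showed that the decomposition of the cluster tilting subcategories into slices gives a splitting of each higher almost split sequence. His main theorem says that if $\varphi$ and $\psi$ are the splittings of two sequences starting in the same slice, then $\Cone(\varphi\otimes\psi)$ is $(n+m)$-almost split. He later extended this to $n$- and $m$-complete algebras \cite{Pas19}. Lu and Luo \cite{LL23} unified the two results, carrying out the construction in certain subcategories for algebras satisfying what they call the $(\cB,n)$ condition. S\"oderberg \cite{Sod} applied it to almost Koszul complexes.

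These results give sufficient conditions for the construction to work. We ask when it works in general, and which sequences it produces.

\begin{defin}
Let $\cA\subseteq\md A$ and $\cB\subseteq\md B$ be subcategories. A \emph{tensor subcategory} for $(\cA,\cB)$ is a subcategory of $\md(A\otimes B)$ of the form
\[
\add\{W\otimes V\mid (W,V)\in R\},
\]
where $R$ is any class of pairs of indecomposables $W\in\cA$, $V\in\cB$.
\end{defin}

Over an algebraically closed field, every subcategory of $\add(\cA\otimes\cB)$ is of this form. Our main result is the following.

\begin{thm}\label{thm:main}
Let $A$ and $B$ be finite-dimensional algebras over a perfect field. Let $\xi$ be an $n$-almost split sequence from $X'$ to $X$ in an $n$-rigid subcategory $\cA\subseteq\md A$, and let $\eta$ be an $m$-almost split sequence from $Y'$ to $Y$ in an $m$-rigid subcategory $\cB\subseteq\md B$, with $X$ and $Y$ indecomposable. Let $\cE$ be an $(n+m)$-rigid tensor subcategory for $(\cA,\cB)$. For a complex $F$ with terms in $\cE$ the following are equivalent:
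\begin{enumerate}
\item $F$ is an $(n+m)$-almost split sequence in $\cE$ from $X'\otimes Y'$ to $X\otimes Y$.
\item $F\cong\Cone(\varphi\otimes\psi)$ for some splittings $\varphi$ of $\xi$ and $\psi$ of $\eta$.
\end{enumerate}
In this case an indecomposable summand $W$ of a term of $\xi$ belongs to $\xi^1$ if and only if $W\otimes Y\in\cE$, and to $\xi^0$ if and only if $W\otimes Y'\in\cE$. The symmetric statement holds for $\eta$.
\end{thm}

\begin{rmk}
The theorem of \cite{Pas17} is the implication $(2)\Rightarrow(1)$ when $\cA$, $\cB$ and $\cE$ are the cluster tilting subcategories of homogeneous algebras. Theorem \ref{thm:main} assumes no homogeneity, finiteness or bound on the global dimension. It involves no slices, and the splitting of $\xi$ can really depend on $Y$ (Example \ref{ex:kron}). The implication $(1)\Rightarrow(2)$ is the harder one.
\end{rmk}

\begin{rmk}
Corollary \ref{cor:crit} gives a necessary and sufficient condition for $\Cone(\varphi\otimes\psi)$ to be almost split in an arbitrary tensor subcategory, rigid or not. On the other hand, $(1)\Rightarrow(2)$ can fail if $\cE$ is not rigid (Example \ref{ex:nonrigid}).
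\end{rmk}

Our second result concerns the canonical choice of $\cE$. Suppose that $\gl\Lambda\le d$, and put
\[
\tau_d=D\Ext^d_\Lambda(-,\Lambda),\qquad \cS_i(\Lambda)=\add\tau_d^iD\Lambda,\qquad \cM(\Lambda)=\add\bigcup_{i\ge0}\cS_i(\Lambda).
\]
We call $\cS_i(\Lambda)$ the \emph{$i$-th slice}. It is \emph{regular} if every indecomposable $W\in\cS_i(\Lambda)$ with $\tau_dW\ne0$ satisfies $\Ext^p_\Lambda(W,\Lambda)=0$ for $0<p<d$.

\begin{defin}[{\cite[Definition 1.11]{Iya11}}]
An algebra $\Lambda$ with $\gl\Lambda\le d$ is \emph{$d$-complete} if:
\begin{enumerate}
\item[$(A_d)$] $\{W\in\cM(\Lambda)\mid\tau_dW=0\}=\add T$ for a tilting module $T$.
\item[$(B_d)$] $\cM(\Lambda)$ is $d$-cluster tilting in $T^\perp=\{W\mid\Ext^p(T,W)=0\text{ for }p>0\}$. That is, it is functorially finite, and it coincides with both its left and its right orthogonal in $T^\perp$ with respect to $\Ext^1,\dots,\Ext^{d-1}$.
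\item[$(C_d)$] All slices are regular.
\end{enumerate}
\end{defin}

The main theorem of \cite{Pas19} states that the tensor product of an acyclic $n$-complete algebra and an acyclic $m$-complete algebra is $(n+m)$-complete. No complete algebra with a cycle was known at that time, but Tomonaga \cite{Tom25} has since found one. We remove acyclicity and obtain the exact condition.

\begin{thm}\label{thm:complete}
Let $A$ and $B$ be finite-dimensional algebras over a perfect field with $\gl A\le n$ and $\gl B\le m$. Put
\[
l=\inf\{i\ge0\mid \tau_n^{i+1}DA=0\text{ or }\tau_m^{i+1}DB=0\}.
\]
Then $A\otimes B$ is $(n+m)$-complete if and only if $l<\infty$ and the slices $\cS_i(A)$ and $\cS_i(B)$ are regular for all $i<l$.

In this case, every $(n+m)$-almost split sequence in $\cM(A\otimes B)$ with indecomposable end terms is a direct summand of some $\Cone(\varphi\otimes\psi)$. Here $\varphi$ and $\psi$ are splittings of $n$- and $m$-almost split sequences in $\add\bigcup_{i\le l}\cS_i(A)$ and $\add\bigcup_{i\le l}\cS_i(B)$ which end in the same slice.
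\end{thm}

\begin{rmk}
In particular $A\otimes B$ is $(n+m)$-complete whenever $A$ is $n$-complete and $B$ is either $m$-complete or $m$-representation infinite in the sense of \cite{HIO14}. The proof rests on Theorem \ref{thm:char}: if $\tau_d^iD\Lambda=0$ for large $i$, then $(C_d)$ implies $(A_d)$ and $(B_d)$. This gives a characterisation of complete algebras, which Iyama asked for in \cite[Section 1.1]{Iya11}.
\end{rmk}

Section 2 collects properties of almost split sequences and their splittings. We prove Theorem \ref{thm:main} in Section 3 and Theorem \ref{thm:complete} in Section 4. Section 5 contains examples.

\medskip
\noindent\textbf{Conventions.}
The field $k$ is perfect, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Algebras and modules are finite-dimensional, and $n,m,d\ge1$. Subcategories are full and closed under isomorphisms, finite sums and summands. Complexes are bounded and homologically graded, with $P[1]_i=P_{i-1}$, and a module is a complex in degree $0$. For $f\colon P\to Q$ we have $\Cone(f)_i=P_{i-1}\oplus Q_i$. Applied to complexes, $\Hom$ and $\otimes$ denote total complexes and $S$ is taken termwise. We write $\Hom_\cK$ and $\Hom_\cD$ for morphisms in the homotopy category and in the derived category. A complex is \emph{radical} if its differentials are radical morphisms. We put $S(W)=S(W,W)$.

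\section{$n$-almost split sequences as mapping cones}

\subsection{Preliminaries}
Let $Q$ be an exact complex concentrated in degrees $0,\dots,r+1$, where $r\ge1$. Let $Q_{\le r}$ be the subcomplex formed by the terms of degree at most $r$. The differential gives a quasi-isomorphism $Q_{r+1}[r]\to Q_{\le r}$. If $P$ is concentrated in degrees $0,\dots,r-1$, then all chain maps and all homotopies from $P$ to $Q$ take values in $Q_{\le r}$. We thus get a map
\[
\kappa\colon\Hom_\cK(P,Q)\to\Hom_\cD(P,Q_{r+1}[r]).
\]
For chain maps $g\colon P'\to P$ and $c\colon Q\to Q'$ between complexes of the same kinds, it satisfies
\begin{equation}\label{eq:kappa}
\kappa(fg)=\kappa(f)g,\qquad \kappa(cf)=c_{r+1}\kappa(f).
\end{equation}
The image under $\kappa$ of the inclusion $Q_0\to Q$ is the usual class $[Q]\in\Ext^r(Q_0,Q_{r+1})$. In particular $c_{r+1}[Q]=[Q']c_0$.

The following facts are standard.

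\begin{lemma}\label{lem:basic}
Let $\xi$ be an $n$-almost split sequence in $\cC$ from $X'$ to $X$.
\begin{enumerate}
\item For every complex $L$ with terms in $\cC$, the natural maps
\[
\Hom(L,\xi)\to S(L,X),\qquad \Hom(\xi,L)\to S(X',L)[-n-1]
\]
are quasi-isomorphisms.
\item The sequence $\xi$ is determined by $X$ up to isomorphism, and is a direct sum of $n$-almost split sequences with indecomposable end terms. An endomorphism of $\xi$ that is invertible in degree $0$ or $n+1$ is an automorphism.
\item We have $[\xi]g=0$ and $f[\xi]=0$ for all radical maps $g\colon W\to X$ and $f\colon X'\to W$ in $\cC$.
\item If $\cC$ is $n$-rigid, then $[\xi]\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on the number of nonzero terms of $L$. Part (2) holds because $\Hom(-,\xi)$ and $\Hom(\xi,-)$ are minimal projective resolutions of the functors $S(-,X)$ and $S(X',-)$ on $\cC$. For (3), note that $g$ factors through $\xi_1\to X$ and $f$ factors through $X'\to\xi_n$.

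For (4), let $K_j$ be the kernel of $\xi_j\to\xi_{j-1}$, so that $K_n\cong X'$. By rigidity, the connecting maps $\Ext^j(X,K_j)\to\Ext^{j+1}(X,K_{j+1})$ are injective for $0<j<n$. Their composite sends the class of the non-split sequence $0\to K_1\to\xi_1\to X\to0$ to $\pm[\xi]$.
\end{proof}

\subsection{Splittings}
Let $Q$ be as above, and suppose that $Q=\Cone(\varphi)$, where $\varphi\colon Q^0\to Q^1$ is a map of complexes concentrated in degrees $0,\dots,r$. Then $Q^1_0=Q_0$, $Q^0_r=Q_{r+1}$, and $\varphi$ is a quasi-isomorphism. The composite $Q^0\to Q^1\to Q_{\le r}$ is homotopic, up to sign, to $Q^0\to Q_{r+1}[r]\to Q_{\le r}$. Hence, up to sign,
\begin{equation}\label{eq:class}
[Q]=\bigl(Q_0\to Q^1\xrightarrow{\varphi^{-1}}Q^0\to Q_{r+1}[r]\bigr),
\end{equation}
where the outer maps are the inclusion and the projection.

\begin{lemma}\label{lem:inj}
Let $\varphi\colon\xi^0\to\xi^1$ be a splitting of an $n$-almost split sequence in $\cC$ from $X'$ to $X$. For $W\in\cC$ there are exact sequences
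\begin{gather*}
0\to H_*\Hom(W,\xi^0)\to H_*\Hom(W,\xi^1)\to S(W,X)\to0,\\
0\to H_*\Hom(\xi^1,W)\to H_*\Hom(\xi^0,W)\to S(X',W)\to0,
\end{gather*}
in which the first maps are induced by $\varphi$ and $H_*$ denotes total homology.
\end{lemma}

\begin{proof}
Use the long exact homology sequences of the cone. The right-hand maps are surjective because every map $W\to X=\xi^1_0$ is a cycle of $\Hom(W,\xi^1)$, and every map $X'=\xi^0_n\to W$ is a cycle of $\Hom(\xi^0,W)$.
\end{proof}

\section{Tensor product of mapping cones}

\subsection{Construction}
We use the K\"unneth formula \cite[XI.3.1]{CE56}
\begin{equation}\label{eq:kun}
\Ext^p_{A\otimes B}(W\otimes V,W'\otimes V')=\bigoplus_{a+b=p}\Ext^a_A(W,W')\otimes\Ext^b_B(V,V').
\end{equation}
Since $k$ is perfect, we also have \cite[Lemma 3.6]{Pas17}
\begin{equation}\label{eq:top}
S(W\otimes V,W'\otimes V')=S(W,W')\otimes S(V,V').
\end{equation}

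Throughout this section $d=n+m$. We fix an $n$-almost split sequence $\xi$ in $\cA\subseteq\md A$ from $X'$ to $X$, and an $m$-almost split sequence $\eta$ in $\cB\subseteq\md B$ from $Y'$ to $Y$. We assume that $X$ and $Y$ are indecomposable, so that $X'$ and $Y'$ are too. No rigidity is assumed unless stated. Put
\[
\omega=[\xi]\otimes[\eta]\in\Ext^d(X\otimes Y,X'\otimes Y').
\]

Let $\varphi\colon\xi^0\to\xi^1$ and $\psi\colon\eta^0\to\eta^1$ be splittings, and let $G=\Cone(\varphi\otimes\psi)$. This complex is concentrated in degrees $0,\dots,d+1$, with $G_0=X\otimes Y$ and $G_{d+1}=X'\otimes Y'$. It is exact because $\varphi\otimes\psi$ is a quasi-isomorphism, and it is radical by \eqref{eq:top}. By \eqref{eq:class} we have $[G]=\pm\omega$.

For a tensor subcategory $\cE$ and indecomposables $W\in\cA$, $V\in\cB$, define the \emph{fibres}
\[
\cA_V=\{W'\in\cA\mid W'\otimes V\in\cE\},\qquad \cB_W=\{V'\in\cB\mid W\otimes V'\in\cE\}.
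\]
A nonzero summand of $W\otimes V$ restricts to a sum of copies of $W$ over $A$, and to a sum of copies of $V$ over $B$. So $W\otimes V\in\cE$ only if $(W,V)$ is, up to isomorphism, one of the pairs defining $\cE$.

\subsection{From cones to sequences}
The next formula generalises the computation in \cite[Section 3.3]{Pas17}.

\begin{prop}\label{prop:hom}
For $W\in\cA$ and $V\in\cB$ there are isomorphisms of vector spaces
\begin{align*}
H_*\Hom(W\otimes V,G)\cong{}&S(W\otimes V,X\otimes Y)\oplus\bigl(S(W,X)\otimes H_*\Hom(V,\eta^0)\bigr)\\
&\oplus\bigl(H_*\Hom(W,\xi^0)\otimes S(V,Y)\bigr),\\
H_*\Hom(G,W\otimes V)\cong{}&S(X'\otimes Y',W\otimes V)\oplus\bigl(S(X',W)\otimes H_*\Hom(\eta^1,V)\bigr)\\
&\oplus\bigl(H_*\Hom(\xi^1,W)\otimes S(Y',V)\bigr).
\end{align*}
\end{prop}

\begin{proof}
The complex $\Hom(W\otimes V,G)$ is the cone of $\Hom(W,\varphi)\otimes\Hom(V,\psi)$. On homology this map is the tensor product of two of the injections in Lemma \ref{lem:inj}. It is therefore injective, and the homology of the cone is its cokernel. Choosing vector space complements and using \eqref{eq:top} gives the first formula. The second follows in the same way from the second sequence of Lemma \ref{lem:inj}.
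\end{proof}

\begin{cor}\label{cor:crit}
Let $\cE$ be any tensor subcategory containing the terms of $G$. Then $G$ is $d$-almost split in $\cE$ if and only if all of the following complexes are exact:
\begin{align*}
&\Hom(W,\xi^0)\ \text{ for }W\in\cA_Y,&&\Hom(V,\eta^0)\ \text{ for }V\in\cB_X,\\
&\Hom(\xi^1,W)\ \text{ for }W\in\cA_{Y'},&&\Hom(\eta^1,V)\ \text{ for }V\in\cB_{X'}.
\end{align*}
\end{cor}

\begin{proof}
It suffices to test against $W\otimes V\in\cE$ with $W$ and $V$ indecomposable. The two maps in the definition of an almost split sequence are always surjective on homology. So they are quasi-isomorphisms exactly when the last two summands in each formula of Proposition \ref{prop:hom} vanish. Now $S(W,X)\neq0$ if and only if $W\cong X$, and in that case $W\otimes V\in\cE$ means $V\in\cB_X$. The other three summands are handled in the same way.
\end{proof}

We will use rigidity of $\cE$ only through the following property.

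\begin{defin}
A tensor subcategory $\cE$ is \emph{separated} if it contains $X\otimes Y$ and $X'\otimes Y'$, and
\[
\Hom(\cA_Y,\cA_{Y'})=0,\qquad\Hom(\cB_X,\cB_{X'})=0.
\]
\end{defin}

\begin{lemma}\label{lem:sep}
Let $\cE$ be a tensor subcategory containing $X\otimes Y$ and $X'\otimes Y'$.
\begin{enumerate}
\item If $[\xi]\neq0$, $[\eta]\ne0$ and $\cE$ is $d$-rigid, then $\cE$ is separated.
\item If $\cE$ is separated and contains the terms of $G$, then the terms of $\xi^1,\xi^0,\eta^1,\eta^0$ lie in $\cA_Y,\cA_{Y'},\cB_X,\cB_{X'}$ respectively, and $G$ is $d$-almost split in $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V\in\cB_X$ and $V'\in\cB_{X'}$. By \eqref{eq:kun}, $\Ext^n(X,X')\otimes\Hom(V,V')$ is a summand of $\Ext^n(X\otimes V,X'\otimes V')$, which vanishes since $0<n<d$. As $[\xi]\ne0$, we get $\Hom(V,V')=0$. The other condition is symmetric.

(2) The modules $\xi^1_j\otimes Y$, $\xi^0_j\otimes Y'$, $X\otimes\eta^1_j$ and $X'\otimes\eta^0_j$ are summands of terms of $G$. This proves the first claim. It follows that all complexes in Corollary \ref{cor:crit} are zero.
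\end{proof}

\subsection{From sequences to cones}
We now start from an almost split sequence over $A\otimes B$ and recover the splittings.

Let $W\in\cA$ be indecomposable and let $Z\in\cE$. Then $\Hom_A(W,Z)$ and its quotient $S_A(W,Z)$ are $B$-modules, functorially in $Z$. For $Z=W_1\otimes V_1$ they are $\Hom(W,W_1)\otimes V_1$ and $S(W,W_1)\otimes V_1$. By additivity and \eqref{eq:top},
\begin{equation}\label{eq:partial}
\Hom_A(W,Z)\in\cB,\quad S_A(W,Z)\in\cB_W,\quad S_B(V,S_A(W,Z))=S(W\otimes V,Z)
\end{equation}
for all $Z\in\cE$ and $V\in\cB$.

\begin{prop}\label{prop:key}
Suppose that $[\xi]\ne0$, $[\eta]\ne0$ and $\cE$ is separated. Suppose that $\cE$ has a $d$-almost split sequence $F$ from $X'\otimes Y'$ to $X\otimes Y$. Then every indecomposable summand of a term of $\eta$ lies in $\cB_X$ or in $\cB_{X'}$. Symmetrically, every indecomposable summand of a term of $\xi$ lies in $\cA_Y$ or in $\cA_{Y'}$.
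\end{prop}

\begin{proof}
Consider the following complexes with terms in $\cB$:
\begin{align*}
N&=\Hom_A(\xi,F),& N^0&=S_A(X',F)[-n-1],\\
E&=\Hom_A(X,F),& N^1&=S_A(X,F).
\end{align*}
The terms of $N^0$ lie in $\cB_{X'}$, and those of $N^1$ lie in $\cB_X$. There are natural chain maps
\[
N^0\xleftarrow{\ \pi\ }N\xrightarrow{\ r\ }E\xrightarrow{\ q\ }N^1,
\]
where $r$ is restriction along the inclusion $\iota\colon X\to\xi$. We will show that $\eta$ is a direct summand of $L=\Cone(qr)$.

The map $\pi$ is a homotopy equivalence. Indeed, if $F$ is replaced by a single module $W\otimes V$, then $\pi$ is obtained by tensoring $V$ with the quasi-isomorphism of complexes of vector spaces $\Hom(\xi,W)\to S(X',W)[-n-1]$. The claim passes to sums and summands, and then to $F$ by induction on the number of nonzero terms.

Write $\eta=\Cone(\varepsilon)$, where $\varepsilon\colon\tilde\eta\to Y$ and $\tilde\eta=(Y'\to\eta_m\to\cdots\to\eta_1)$ lies in degrees $m,\dots,0$. Thus $\tilde\eta$ is the quotient of $\eta[-1]$ by its term $Y$ of degree $-1$, and there is a triangle
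\begin{equation}\label{eq:tri}
\eta[-1]\to\tilde\eta\xrightarrow{\ \varepsilon\ }Y\to\eta
\end{equation}
in the homotopy category. By Lemma \ref{lem:basic}(1), taking the component of degree $m$ gives an isomorphism
\begin{equation}\label{eq:from}
\Hom_\cK(\eta[-1],C)\cong H_mS_B(Y',C)
\end{equation}
for every complex $C$ with terms in $\cB$.

\emph{Step 1: a map $u\colon\tilde\eta\to N$.}
Since $F$ is radical, \eqref{eq:partial} gives
\[
H_mS_B(Y',N^0)=S(X'\otimes Y',F_{d+1})=S(X'\otimes Y').
\]
Choose a chain map $\eta[-1]\to N^0$ corresponding to the identity under \eqref{eq:from}. Its component of degree $-1$ is a map from $Y\in\cB_X$ to an object of $\cB_{X'}$, so it is zero. The chain map therefore factors through $\tilde\eta$. Composing with a homotopy inverse of $\pi$ gives $u\colon\tilde\eta\to N$.

By adjunction, $u$ corresponds to a chain map $c\colon\xi\otimes\tilde\eta\to F$. Its component $c_{d+1}\in\End(X'\otimes Y')$ is congruent to $\pm\on{id}$ modulo the radical, and so is invertible.

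\emph{Step 2: a map $h\colon Y\to E$.}
Let $W\otimes V\in\cE$ with $W$ and $V$ indecomposable. Then
\[
S_B(Y',\Hom_A(X,W\otimes V))=\Hom(X,W)\otimes S(Y',V)=0,
\]
because $V\cong Y'$ forces $W\in\cA_{Y'}$, while $X\in\cA_Y$. Hence $S_B(Y',E)=0$, and $\Hom_\cK(\eta[-1],E)=0$ by \eqref{eq:from}. The triangle \eqref{eq:tri} now shows that $ru$ is homotopic to $h\varepsilon$ for some $h\colon Y\to E$. We regard $h$ as an element of $\Hom_B(Y,E_0)=\End(X\otimes Y)$.

\emph{Step 3: $h$ is not radical.}
Let $j\colon F_0\to F$ be the inclusion. By adjunction, the two maps
\[
c(\iota\otimes1),\ \ jh(1\otimes\varepsilon)\colon X\otimes\tilde\eta\to F
\]
are homotopic. The complex $X\otimes\tilde\eta$ lies in degrees $0,\dots,m$, and $m<d$. The complexes $\xi\otimes\tilde\eta$ and $F$ are exact and lie in degrees $0,\dots,d+1$. So we may apply $\kappa$, and \eqref{eq:kappa} gives
\[
c_{d+1}\,\kappa(\iota\otimes1)=[F]\,h\,(1\otimes\varepsilon).
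\]
Let $t\colon\tilde\eta\to Y'[m]$ be the projection. The chain map $1\otimes t\colon\xi\otimes\tilde\eta\to\xi\otimes Y'[m]$ is the identity in degree $d+1$, so \eqref{eq:kappa} yields $\kappa(\iota\otimes1)=\pm[\xi]\otimes t$. Moreover $t=\pm[\eta]\varepsilon$ in the derived category, by \eqref{eq:class}. Since $1\otimes\varepsilon$ is a quasi-isomorphism, we conclude that
\[
[F]\,h=\pm c_{d+1}\,\omega\ne0.
\]
By Lemma \ref{lem:basic}(3) applied to $F$, the map $h$ is not radical.

\emph{Step 4: $\eta$ is a direct summand of $L$.}
A homotopy between $qru$ and $qh\varepsilon$ gives a chain map $g\colon\Cone(\varepsilon)=\eta\to L$ which restricts to $qh$ on $Y$. The complex $S_B(Y,N)$ is exact, because $N$ is homotopy equivalent to $N^0$ and $\Hom(Y,\cB_{X'})=0$. Hence
\[
H_0S_B(Y,L)\cong H_0S_B(Y,N^1)=S(X\otimes Y).
\]
Under this isomorphism $g_0$ corresponds to the residue class of $h$, which is nonzero by Step 3.

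By Lemma \ref{lem:basic}(1) we have $\Hom_\cK(L,\eta)\cong H_0S_B(L,Y)$. Composition identifies this space with the dual of $H_0S_B(Y,L)$ over the division ring $S(Y)$. So there is a chain map $p\colon L\to\eta$ such that $p_0g_0$ is invertible. By Lemma \ref{lem:basic}(2), $pg$ is an automorphism of $\eta$.

Finally, let $V\in\cB$ be indecomposable and in neither $\cB_X$ nor $\cB_{X'}$. Then $S_B(V,N^0)=0=S_B(V,N^1)$, so $S_B(V,L)$ is exact. Its direct summand $S_B(V,\eta)$ is exact and has zero differential, so it is zero. Thus $V$ is not a summand of any term of $\eta$.
\end{proof}

\subsection{Proof of the main result}
We prove a slightly stronger statement.

\begin{thm}\label{thm:sep}
Suppose that $[\xi]\ne0$, $[\eta]\ne0$ and $\cE$ is a separated tensor subcategory. Then the conclusions of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
The implication $(2)\Rightarrow(1)$ is Lemma \ref{lem:sep}(2). The same lemma gives the description of the splittings, because $\cA_Y\cap\cA_{Y'}=0$ and $\cB_X\cap\cB_{X'}=0$.

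Assume (1). By Proposition \ref{prop:key} we can write $\eta_j=\eta^0_{j-1}\oplus\eta^1_j$ with $\eta^0_{j-1}\in\cB_{X'}$ and $\eta^1_j\in\cB_X$. Since $\Hom(\cB_X,\cB_{X'})=0$, the modules $\eta^1_j$ form a subcomplex. Hence $\eta$ is the cone of a chain map $\psi\colon\eta^0\to\eta^1$. This is a splitting, as $Y\in\cB_X$ and $Y'\in\cB_{X'}$. In the same way we obtain a splitting $\varphi\colon\xi^0\to\xi^1$ with the terms of $\xi^0$ in $\cA_{Y'}$ and those of $\xi^1$ in $\cA_Y$. Put $G=\Cone(\varphi\otimes\psi)$.

We do not yet know that the terms of $G$ lie in $\cE$. Let $\cE'$ be the tensor subcategory generated by $\cE$ and these terms. Each new pair $(W,V)$ lies in $\cA_Y\times\cB_X$ or in $\cA_{Y'}\times\cB_{X'}$. If $W\cong X$, then $W\notin\cA_{Y'}$, and so $V\in\cB_X$. Thus $\cE'$ and $\cE$ have the same fibre at $X$, and likewise at $X'$, $Y$ and $Y'$. Therefore $\cE'$ is separated, and $G$ is $d$-almost split in $\cE'$ by Lemma \ref{lem:sep}(2).

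Apply Lemma \ref{lem:basic}(1) to $G$ and the radical complex $F$. We get chain maps
\[
\alpha\colon F\to G,\qquad\beta\colon G\to F
\]
with $\alpha_0$ and $\beta_{d+1}$ invertible. We claim that $\alpha_{d+1}$ is invertible as well. If not, then it is a zero divisor in the semisimple algebra $S(X'\otimes Y')$. So there is a non-radical $p\in\End(X'\otimes Y')$ such that $p\alpha_{d+1}$ is radical. By Lemma \ref{lem:basic}(3),
\[
p[G]\alpha_0=p\alpha_{d+1}[F]=0,
\]
and hence $p\omega=0$. On the other hand, the annihilators of $[\xi]$ and $[\eta]$ in the local rings $\End(X')$ and $\End(Y')$ are exactly the radicals. So the annihilator of $\omega$ in $\End(X')\otimes\End(Y')$ is the kernel of the map onto $S(X')\otimes S(Y')$. By \eqref{eq:top} this kernel is the radical, a contradiction.

Thus $\alpha\beta$ is invertible in degree $d+1$, and so it is an automorphism of $G$ by Lemma \ref{lem:basic}(2). It follows that $F\cong G\oplus F'$ with $F'_0=0$. The projection of $F$ onto $G$ along $F'$ is an endomorphism that is invertible in degree $0$. Applying Lemma \ref{lem:basic}(2) to $F$ gives $F'=0$.
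\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The classes $[\xi]$ and $[\eta]$ are nonzero by Lemma \ref{lem:basic}(4). Each of (1) and (2) implies that $\cE$ contains $X\otimes Y$ and $X'\otimes Y'$. Then $\cE$ is separated by Lemma \ref{lem:sep}(1), and Theorem \ref{thm:sep} applies.
\end{proof}

\section{Complete algebras}

\subsection{Preparation}
Let $\gl\Lambda\le d$. Let $\nu$ be the derived Nakayama functor, which is a Serre functor of $\cD^b(\md\Lambda)$, and put $\nu_d=\nu[-d]$. For a module $W$ we have $H_{-p}(\nu_dW)=D\Ext^{d-p}(W,\Lambda)$. So $\nu_d$ preserves complexes with homology in degrees $\le0$. Dually, $\nu_d^{-1}$ preserves those with homology in degrees $\ge0$. Since $\Hom_\cD(U,D\Lambda[p])=DH_p(U)$ and $\nu_d^{-1}D\Lambda=\Lambda[d]$, it follows that
\begin{equation}\label{eq:van}
\Hom_\cD(\nu_d^iD\Lambda,\nu_d^jD\Lambda[p])=0\quad\text{if }\ i\ge j,\ p>0,\ \text{ or if }\ i<j,\ p<d.
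\end{equation}

Let $W$ be an indecomposable with $\tau_dW\ne0$ and $\Ext^p(W,\Lambda)=0$ for $0<p<d$. Then also $\Hom(W,\Lambda)=0$, and hence $\nu_dW\cong\tau_dW$ \cite[Lemma 2.3(b)]{Iya11}. Indeed, applying $(-)^*=\Hom(-,\Lambda)$ to a minimal projective resolution gives an exact sequence
\[
0\to W^*\to P_0^*\to\cdots\to P_d^*\to\Ext^d(W,\Lambda)\to0.
\]
The first map splits because $\gl\Lambda\le d$. So $W^*\ne0$ would give a projective summand of $W$.

Fix $l\ge0$, and suppose that $\cS_i=\cS_i(\Lambda)$ is regular for all $i<l$. Let $I_a$ run through the indecomposable injectives, and let $l_a$ be the largest $i\le l$ with $\tau_d^iI_a\ne0$. For $i\le l$, the indecomposables in $\cS_i$ are then the modules $\nu_d^iI_a$ with $i\le l_a$. For $i\le l$ put
\[
\cM_i=\add(\cS_0\cup\dots\cup\cS_i),\qquad T_i=\bigoplus_a\nu_d^{\min(i,l_a)}I_a.
\]
The modules $T_i$ also occur in \cite[Section 5]{Pas19}, where acyclicity is used to show that they generate the derived category. Step 2 below replaces that argument.

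\begin{prop}\label{prop:trunc}
Under these assumptions the following hold.
\begin{enumerate}
\item $T_l$ is a tilting module, and $\cM_l$ is $d$-cluster tilting in $T_l^\perp$.
\item Let $i<l$, and let $X\in\cS_i$ be indecomposable with $\tau_dX\ne0$. Then $\cM_l$ has a $d$-almost split sequence from $\tau_dX$ to $X$ with a splitting $\xi^0\to\xi^1$ such that the terms of $\xi^0$ lie in $\cS_{i+1}$ and those of $\xi^1$ lie in $\cS_i$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: orthogonality.}
By \eqref{eq:van}, the category $\cM_l$ is $d$-rigid, and for $i,j\le l$ we have
\begin{equation}\label{eq:slices}
\Hom(\cS_i,\cS_j)=0\ \text{ if }i<j,\qquad \Ext^p(\cS_i,\cS_j)=0\ \text{ if }i\ge j,\ p>0.
\end{equation}
An indecomposable summand of $T_i$ either lies in $\cS_i$ or has projective dimension less than $d$. Hence $\cM_i\subseteq T_i^\perp$. In particular $T_i$ has no self-extensions.

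For $i<l$ write $T_i=T'\oplus T''$, where $T''$ is the sum of the summands with $l_a>i$. Then $T_{i+1}=T'\oplus\nu_dT''$. The projective dimension of $T'$ is less than $d$, and $\Ext^p(T'',\Lambda)=0$ for $0\le p<d$. Dimension shifting along a projective resolution of $T'$ gives
\[
\Hom(T'',T')=0.
\]

\emph{Step 2: $T_i$ is tilting.}
This is clear for $T_0$. Suppose that $T_i$ is tilting and $i<l$, and let $\Gamma=\End(T_i)$. Then $\Gamma$ has finite global dimension, and we identify $\cD^b(\md\Lambda)$ with $\cD^b(\md\Gamma)$ by $R\Hom(T_i,-)$ \cite[Chapter III]{Hap88}. The projective $\Gamma$-modules become $\add T_i$, and the injective ones become $\add\nu T_i$.

Call a simple $\Gamma$-module \emph{of the first kind} if it is the top of a summand of $T'$, and \emph{of the second kind} otherwise. Since $\Hom(T'',T')=0$, all composition factors of the projective module $T'$ are of the first kind. For the same reason, all composition factors of the injective module $\nu T''$ are of the second kind. So a module with factors of the first kind has its minimal projective resolution in $\add T'$. A module with factors of the second kind has its minimal injective resolution in $\add\nu T''$. These resolutions are finite, so the thick subcategory generated by $T_{i+1}$ contains all simple $\Gamma$-modules. Thus $T_{i+1}$ is tilting.

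\emph{Step 3: $\gl\Gamma\le d$.}
As the global dimension is finite, it suffices to show that $\Ext^p_\Gamma(D\Gamma,\Gamma)=0$ for $p>d$. This means that $\Hom_\cD(\nu_dT_i,T_i[p])=0$ for $p>0$. Let $W$ be an indecomposable summand of $T_i$. If $W$ is injective, then $\Hom_\cD(\nu_dT_i,W[p])=0$ by \eqref{eq:van}. Otherwise $\nu_d^{-1}W\in\cM_i\subseteq T_i^\perp$, which gives the same conclusion.

\emph{Step 4: cluster tilting.}
We show by induction on $i$ that an indecomposable $W\in T_i^\perp$ with $\Ext^p(\cM_i,W)=0$ for $0<p<d$ lies in $\cM_i$. We use the fact that a module of finite injective dimension $s>0$ has nonzero $\Ext^s(I,-)$, where $I$ is the last term of its minimal injective resolution. This settles the case $i=0$.

Let $W$ satisfy the hypotheses for $i+1$. As a complex of $\Gamma$-modules, $W$ has only two homology modules, $\Hom(T_i,W)$ and $J=\Ext^d(T_i,W)$. By Step 3,
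\[
W\cong\Hom(T_i,W)\oplus J[-d].
\]
If $J=0$, then $W\in T_i^\perp$ and the induction hypothesis applies. Otherwise $W\cong J[-d]$. Since $\Ext^d(T',W)=0$, the composition factors of $J$ are of the second kind, so its minimal injective resolution lies in $\add\nu T''$. For $p>0$ we have
\[
\Ext^p_\Gamma(\nu T'',J)=\Ext^p_\Lambda(\nu_dT'',W)=0,
\]
as $W\in T_{i+1}^\perp$. Hence $J$ is injective, and $W\in\add\nu_dT''\subseteq\cM_{i+1}$.

Next let $W\in T_l^\perp$ satisfy $\Ext^p(W,\cM_l)=0$ for $0<p<d$. An indecomposable $V\in\cM_l$ is either a summand of $T_l$ or satisfies $\nu_dV\in\cM_l$. In the latter case $\Ext^p(V,W)\cong D\Ext^{d-p}(W,\nu_dV)$. In both cases $\Ext^p(V,W)=0$ for $0<p<d$, and so $W\in\cM_l$ by the above. Finally, $\cM_l$ is functorially finite because it has an additive generator. This proves (1).

\emph{Step 5: almost split sequences.}
Let $X$ be as in (2). It is a summand of $T''$. Let $\Sigma$ be the corresponding simple $\Gamma$-module. By Step 3, its minimal projective resolution is a radical complex $\xi^1$ in $\add T_i$, concentrated in degrees $0,\dots,d$, with $\xi^1_0=X$. Its terms lie in $\cS_i$, because $\Hom(\cS_j,\cS_i)=0$ for $j<i$.

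The minimal injective resolution of $\Sigma$ is $\nu_dQ$ for a radical complex $Q$ in $\add T''$, concentrated in degrees $0,\dots,d$, with $Q_d=X$. Let $\xi^0$ be obtained by applying $\tau_d$ termwise to $Q$. Since $\Ext^p(T'',\Lambda)=0$ for $p\ne d$, we have $\xi^0\cong\nu_dQ$ in the derived category, and $\tau_d\colon\add T''\to\cS_{i+1}$ is an equivalence. The exactness of the two resolutions says that
\begin{equation}\label{eq:res}
\begin{aligned}
\Hom(W,\xi^1)&\to S(W,X)&&(W\in\cS_i),\\
\Hom(\xi^0,W)&\to S(\tau_dX,W)[-d]&&(W\in\cS_{i+1})
\end{aligned}
\end{equation}
are quasi-isomorphisms.

By \eqref{eq:slices}, the isomorphism $\xi^0\cong\Sigma\cong\xi^1$ in the derived category is represented by a chain map $\varphi$. Its components are radical, as $\cS_i\cap\cS_{i+1}=0$. So $\xi=\Cone(\varphi)$ is exact and radical.

Let $W\in\cS_j$ with $j\le l$, and use \eqref{eq:slices} again. The complex $\Hom(W,\xi)$ is zero for $j<i$, equals $\Hom(W,\xi^1)$ for $j=i$, and is exact for $j>i$. The complex $\Hom(\xi,W)$ is exact for $j\le i$, equals $\Hom(\xi^0[1],W)$ for $j=i+1$, and is zero for $j>i+1$. Together with \eqref{eq:res}, this shows that $\xi$ is $d$-almost split in $\cM_l$.
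\end{proof}

\begin{thm}\label{thm:char}
An algebra $\Lambda$ with $\gl\Lambda\le d$ is $d$-complete if and only if $\tau_d^iD\Lambda=0$ for large $i$ and all slices are regular.
\end{thm}

\begin{proof}
A $d$-complete algebra satisfies $\tau_d^iD\Lambda=0$ for large $i$ by \cite[Proposition 1.12(d)]{Iya11}, and its slices are regular by definition. Conversely, choose $l$ with $\tau_d^{l+1}D\Lambda=0$. Then $\cM(\Lambda)=\cM_l$, and $\add T_l$ consists of the modules in $\cM(\Lambda)$ killed by $\tau_d$. So Proposition \ref{prop:trunc}(1) gives $(A_d)$ and $(B_d)$.
\end{proof}

\subsection{Tensor products}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Put $\Lambda=A\otimes B$ and $d=n+m$. As $k$ is perfect, $\gl\Lambda\le d$ \cite[Proposition 3.2]{Pas17}. By \eqref{eq:kun} we have $\tau_d(W\otimes V)=\tau_nW\otimes\tau_mV$. Therefore
\[
\cS_i(\Lambda)=\add\bigl(\cS_i(A)\otimes\cS_i(B)\bigr).
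\]
In particular $\tau_d^{i+1}D\Lambda=0$ if and only if $i\ge l$, and the slices $\cS_i(\Lambda)$ with $i\geq l$ are trivially regular. By Theorem \ref{thm:char}, the first claim will follow once we show that, for $i<l$, the slice $\cS_i(\Lambda)$ is regular if and only if $\cS_i(A)$ and $\cS_i(B)$ are.

For a module $W$ over an algebra $C$, let $\sigma(W)=\{p\mid\Ext^p_C(W,C)\ne0\}$. Let $W$ and $V$ be indecomposable, and let $Z$ be a nonzero summand of $W\otimes V$. We claim that
\begin{equation}\label{eq:supp}
\sigma(Z)=\sigma(W)+\sigma(V).
\end{equation}
The inclusion $\subseteq$ follows from \eqref{eq:kun}. Conversely, if $\Ext^a(W,A)\otimes\Ext^b(V,B)$ is nonzero, then it has $S(W)\otimes S(V)=S(W\otimes V)$ as a quotient module over $\End(W\otimes V)$. The idempotent defining $Z$ acts nontrivially on this quotient, so $a+b\in\sigma(Z)$.

Suppose that $\cS_i(A)$ and $\cS_i(B)$ are regular, that $W$ and $V$ lie in these slices, and that $\tau_dZ\ne0$. Then $\tau_nW\ne0$ and $\tau_mV\ne0$, so $\sigma(W)=\{n\}$ and $\sigma(V)=\{m\}$. Hence $\sigma(Z)=\{d\}$, and $\cS_i(\Lambda)$ is regular.

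Suppose instead that $\cS_i(A)$ is not regular. Choose an indecomposable $W\in\cS_i(A)$ such that $\sigma(W)$ contains $n$ and some $a$ with $0<a<n$. Since $i<l$, there is an indecomposable $V\in\cS_i(B)$ with $m\in\sigma(V)$. By \eqref{eq:supp}, $\sigma(Z)$ contains $d$ and $a+m$, so $\cS_i(\Lambda)$ is not regular. The case of $B$ is symmetric.

For the second claim, suppose that $\Lambda$ is $d$-complete. Let an indecomposable $Z$ be the last term of a $d$-almost split sequence in $\cM(\Lambda)$. By Lemma \ref{lem:basic}(4), $Z$ has projective dimension $d$, so $\tau_dZ\ne0$. Thus $Z$ is a summand of $X\otimes Y$ for indecomposables $X\in\cS_i(A)$ and $Y\in\cS_i(B)$ with $\tau_nX\ne0$ and $\tau_mY\ne0$. In particular $i<l$.

Proposition \ref{prop:trunc}(2), applied to $A$ and to $B$, gives splittings $\varphi$ and $\psi$ going from slice $i+1$ to slice $i$. The terms of $\Cone(\varphi\otimes\psi)$ lie in the $d$-rigid tensor subcategory $\cM(\Lambda)$, so this complex is $d$-almost split by Theorem \ref{thm:main}. By Lemma \ref{lem:basic}(2), the sequence ending in $Z$ is a direct summand of it.
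\end{proof}

\section{Examples}

\begin{ex}\label{ex:kron}
Let $A=B$ be the Kronecker algebra, with indecomposable preprojective modules $P_0,P_1,\dots$ and almost split sequences $0\to P_{i-2}\to P_{i-1}^2\to P_i\to0$. We have $\Hom(P_i,P_j)\ne0$ exactly when $j\ge i$, and $\Ext^1(P_i,P_j)\ne0$ exactly when $j\le i-2$. Write $P_{i,j}=P_i\otimes P_j$. By \eqref{eq:kun}, the category
\[
\cE=\add\{P_{i,j}\mid i-j\in\{0,1\}\}
\]
is $2$-rigid. For $i\ge3$, Theorem \ref{thm:main} gives the $2$-almost split sequences
\begin{gather*}
0\to P_{i-2,i-2}\to P_{i-1,i-2}^2\to P_{i,i-1}^2\to P_{i,i}\to0,\\
0\to P_{i-2,i-3}\to P_{i-2,i-2}^2\to P_{i-1,i-1}^2\to P_{i,i-1}\to0.
\end{gather*}
Both come from the almost split sequence $\xi$ ending in $P_i$. In the first, the middle term of $\xi$ belongs to $\xi^0$, and in the second it belongs to $\xi^1$. So no single decomposition of $\md A$ into slices accounts for both.
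\end{ex}

\begin{ex}
Let $A=B$ be a selfinjective Nakayama algebra with radical square zero and at least three simple modules. Its global dimension is infinite. Take an almost split sequence $0\to U'\to P\to U\to0$, with $U$ and $U'$ simple and $P$ projective. Split it with $\xi^0=(U'\to P)$ and $\xi^1=U$. The cone of the tensor square of this splitting is
\[
0\to U'\otimes U'\to(P\otimes U')\oplus(U'\otimes P)\to P\otimes P\to U\otimes U\to0.
\]
The only nonzero first extension group among $U$, $U'$ and the projectives is $\Ext^1(U,U')$, and $\Hom(U,U'\oplus P)=0$. So the terms of the sequence, together with all projective modules, generate a $2$-rigid tensor subcategory. The sequence is $2$-almost split in it.
\end{ex}

\begin{ex}\label{ex:nonrigid}
Let $A$ and $B$ be the path algebras of $1\to2$ and $1\to2\to3$. Let $\xi$ be the almost split sequence of $A$. Let $\eta$ be the almost split sequence of $B$ whose end terms $Y'$ and $Y$ both have dimension $2$. Then $\Hom(Y',Y)=k$ and $\Hom(Y,Y')=0$. Let $L=(Y'\to Y)$ be the complex in degrees $1,0$ given by a nonzero map.

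For $V\in\{Y,Y'\}$, the maps $\Hom(V,L)\to S(V,Y)$ and $\Hom(L,V)\to S(Y',V)[-1]$ are quasi-isomorphisms. Hence $F=\xi\otimes L$ is a $2$-almost split sequence from $X'\otimes Y'$ to $X\otimes Y$ in the tensor subcategory $\add(\md A\otimes(Y\oplus Y'))$. It is not of the form $\Cone(\varphi\otimes\psi)$, since it does not involve the middle term of $\eta$. So rigidity of $\cE$ cannot simply be omitted from Theorem \ref{thm:main}.

In this example $[F]=0$. We do not know whether $[F]\ne0$ is enough to make $F$ a cone when $\cE$ is not separated.
\end{ex}

\begin{ex}
Let $B$ be the path algebra of $1\to2$, so that $\tau_1DB\ne0=\tau_1^2DB$. Then $A\otimes B$ is the algebra of triangular $2\times2$ matrices over $A$. If $\gl A\le n$, then by Theorem \ref{thm:complete} this algebra is $(n+1)$-complete if and only if the single slice $\add DA$ is regular.

This applies with $n=1$ to every hereditary algebra $A$, of any representation type. It also applies with $n=2$ to the $2$-representation finite algebra with an oriented cycle constructed in \cite{Tom25}. The resulting $3$-complete algebra is covered neither by \cite{Pas19}, because of the cycle, nor by \cite{HI11}, because $B$ is not homogeneous.
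\end{ex}

\end{document}
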